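\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[On virtual chirality and asymmetry]{On virtual chirality and asymmetry of cubulated hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the boundary of an infinite cubulated hyperbolic group is connected and has no local cut point, then every finite group is the outer automorphism group of arbitrarily deep finite index subgroups. The condition on the boundary is also necessary. Hence a closed aspherical manifold of dimension at least $3$ with cubulated hyperbolic fundamental group has a finite cover with no symmetry at all. If asphericity is weakened to non-vanishing simplicial volume, the manifold is still virtually chiral.
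\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, manifolds are closed and connected, hyperbolic groups are meant in the sense of Gromov, and the trivial group counts as cyclic. A group is {\it cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

An orientable manifold is {\it chiral} if all of its self-homeomorphisms preserve orientation. A manifold is {\it asymmetric} if no non-trivial finite group acts effectively on it. Sun and Wang \cite{SW} proved that a prime orientable $3$-manifold has a chiral finite cover, unless it is covered by $S^3$ or by a product. They deduced the same for every orientable $3$-manifold of non-zero simplicial volume.

Their work raises a more basic question: when can {\it all} symmetries be destroyed by passing to a finite cover? For an aspherical manifold this is a question about outer automorphism groups of finite index subgroups. The difficulty is that a cover which breaks the known symmetries may have new ones. For free groups and surface groups, it always does.

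We answer the question for cubulated hyperbolic groups. Call a hyperbolic group {\it rigid} if its boundary is non-empty, connected, and has no local cut point. For a non-trivial torsion-free group, this means that it does not split over a cyclic subgroup (see \cite{Bow}).

\begin{theorem}\label{main}
For an infinite cubulated hyperbolic group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is rigid.
\item Every finite index subgroup of $\Gamma$ contains a finite index subgroup $H$ with $\Out(H)=1$.
\item For every finite group $G$, every finite index subgroup of $\Gamma$ contains finite index subgroups $H\lhd\Lambda$ such that $\Lambda/H\cong G$ and conjugation gives an isomorphism $\Lambda\to\Aut(H)$. In particular $\Out(H)\cong G$.
\end{enumerate}
\end{theorem}

Rigid cubulated groups include random groups of density less than $1/6$ \cite{OW, DGP} and uniform lattices of right-angled Fuchsian buildings. For manifolds we obtain the following two results.

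\begin{theorem}\label{main2}
Let $M$ be an aspherical manifold of dimension at least $3$ with cubulated hyperbolic fundamental group, and let $G$ be a finite group. Then $M$ has a finite cover $\widetilde M$ whose group of deck transformations is isomorphic to $G$ and maps isomorphically onto $\Out(\pi_1\widetilde M)$. If $M$ is orientable then $\widetilde M$ is chiral, and if $G$ is trivial then $\widetilde M$ is asymmetric.
\end{theorem}

\begin{theorem}\label{main3}
Let $M$ be an oriented manifold of dimension at least $3$ with cubulated hyperbolic fundamental group and non-zero simplicial volume. Then some finite cover of $M$ has no orientation reversing self-homotopy equivalence.
\end{theorem}

Theorem \ref{main2} applies to hyperbolic $3$-manifolds \cite{BW}. It also applies to manifolds that are not locally symmetric, such as Gromov--Thurston manifolds \cite{Gir} and Charney--Davis strict hyperbolizations \cite{LaR}. Both theorems fail in dimension $2$. The covers we construct are not regular in general.

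The proof of Theorem \ref{main} divides into four parts. In Section \ref{tight} we show that walls with wide collars give free quotients whose kernels have few embeddings in $\Gamma$. Section \ref{graphs} constructs the covers of graphs that we need. In Section \ref{onestep} we use one free quotient to remove the automorphisms that it detects, while controlling the undetected ones. In Section \ref{rigidcase} we repeat this along a poly-free series of a right-angled Artin group, until nothing is undetected. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{manifolds}.

The known facts that we use, of which the deepest is Agol's theorem \cite{Agol}, are stated in Section \ref{preliminary}. Several ideas are borrowed. Prescribing symmetries through a free quotient comes from \cite{BL}. The detours in Section \ref{tight} follow Mackay and Sisto \cite{MS}, and one-ended quasiconvex subgroups of infinite index were first found in this generality by Wilton \cite{Wil}. Lemma \ref{chain} is an elementary case of the theory of group shifts \cite{Kit}, and the poly-free series appears in \cite{HS}. The proof of Theorem \ref{main3} isolates one asymmetric piece, much as \cite{SW} isolates a chiral piece of a mixed $3$-manifold.

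Earlier results of this kind concern constant curvature. Kojima \cite{Koj} in dimension $3$, and Belolipetsky and Lubotzky \cite{BL} in all dimensions, realized every finite group as the isometry group of some hyperbolic manifold; see Long and Reid \cite{LR} for the trivial group. Belolipetsky and Cheetham-West \cite{BC} recently did so with arithmetic manifolds. The arguments of \cite{LR, BL, BC} take place in a Lie group, where a lattice lies in only finitely many maximal lattices. Lattices of buildings, in contrast, can lie in infinite ascending towers \cite{Tho}. Commensurators of rigid hyperbolic groups are studied by Lazarovich, Krishna and Mj \cite{LKM}, who also report that their closures in the homeomorphism group of the boundary are locally compact. Our proof uses no information on the commensurator.

\section{Preliminary}\label{preliminary}

Let $\Gamma$ be a torsion-free non-elementary hyperbolic group. Its non-cyclic subgroups are non-abelian and have trivial centralizer. Let $N$ be a non-trivial normal subgroup of a finite index subgroup $H$. Then $N$ is non-abelian, and the pairs of fixed points of its elements are dense in $\partial\Gamma\times\partial\Gamma$. Conjugation embeds $H$ in $\Aut(N)$, and the automorphisms of $H$ preserving $N$ are exactly the elements of $\Aut(N)$ normalizing $H$.

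Hyperplanes of a CAT(0) cube complex will be called {\it walls}. An element $g$ {\it skewers} a wall if its orbits go arbitrarily deep into both half-spaces. A family of disjoint walls has a dual tree, whose vertices correspond to the closures of the complementary regions. We call these closures {\it chambers}.

\begin{theorem}\label{special}
Let a hyperbolic group $\Gamma$ act properly and cocompactly on a CAT(0) cube complex $X$.
\begin{enumerate}
\item \cite{Agol} A finite index subgroup of $\Gamma$ acts freely with special quotient.
\item \cite{Hag, HW, Min} Quasiconvex subgroups are cubulated and separable, and the product of two of them is separable.
\item \cite[Corollary 6.4]{BB} Suppose that $\Gamma$ is torsion-free, $K$ and $K'$ are quasiconvex, and $K'$ is not conjugate into $K$. Then some finite index subgroup contains $K$ and contains no conjugate of $K'$.
\end{enumerate}
\end{theorem}

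If $X/\Lambda$ is special, let $A$ be the right-angled Artin group with one generator for each hyperplane of $X/\Lambda$, two generators commuting when the hyperplanes cross. Reading the hyperplanes crossed by a loop gives an embedding $\Lambda\to A$. Moreover, $X$ embeds equivariantly as a convex subcomplex of the universal cover of the Salvetti complex of $A$ \cite{HW}.

\begin{theorem}[\cite{Del, RS, Sela}]\label{finiteness}
Let $K$ be a torsion-free one-ended hyperbolic group. Any hyperbolic group has finitely many conjugacy classes of subgroups isomorphic to $K$. Inner automorphisms and Dehn twists of cyclic splittings generate a finite index subgroup of $\Aut(K)$. The group $K$ is not isomorphic to a proper subgroup of itself.
\end{theorem}

\begin{theorem}[{\cite[proof of Corollary 1.2]{Mac}}]\label{annulus}
For a visual metric $d$ on the boundary of a rigid hyperbolic group, there is $L\geq1$ such that any two points of an annulus $\{r\leq d(z,\cdot)\leq 2r\}$ are joined by a path in $\{r/L\leq d(z,\cdot)\leq 2Lr\}$. The boundary is path connected.
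\end{theorem}

\begin{theorem}[{\cite[Theorem 9]{MSW}}]\label{tree}
If a locally compact group has a cocompact lattice that is free of finite rank at least $2$, then it acts continuously, properly and cocompactly on a tree of bounded valence.
\end{theorem}

\section{Kernels with few embeddings}\label{tight}

In this section and Section \ref{onestep}, $\Gamma$ is a torsion-free rigid hyperbolic group. The following property will take the place of Mostow rigidity.

\begin{definition}
A non-trivial subgroup $N<\Gamma$ is {\it tight} if, for every finitely generated $B<N$, the restrictions to $B$ of the injective homomorphisms $N\to\Gamma$ fall into finitely many $\Gamma$-conjugacy classes.
\end{definition}

\begin{proposition}\label{tighttheorem}
Let $\Gamma$ act properly and cocompactly on a CAT(0) cube complex $X$. There is $R>0$ with the following property. Let $H<\Gamma$ have finite index and preserve a family of walls at pairwise distance greater than $R$, acting without inversions on the dual tree $T$. Then every normal subgroup $N$ of $H$ that contains all vertex stabilizers of $T$ is tight.
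\end{proposition}

\begin{proof}
Let $N_0$ be generated by the vertex stabilizers $H_v$. It is non-trivial because $H$ is not free. We first treat $N_0$. It is enough to consider a non-abelian subgroup $B=\langle H_v:v\in\tau\rangle$, where $\tau\subset T$ is a finite subtree.

Enlarge $\tau$ to a finite subtree $\tau^+$ that contains, for each $v\in\tau$, an edge from each $H_v$-orbit of edges at $v$. Put $K=\langle H_v:v\in\tau^+\rangle$. Let $\Omega\subset\Omega^+$ be the unions of the chambers corresponding to the subtrees $B\tau\subset K\tau^+$. They are convex, and $B$ and $K$ act cocompactly on them. So $B$ and $K$ are quasiconvex, with boundaries $\partial\Omega$ and $\partial\Omega^+$. The complement of $\Omega^+$ is a union of half-spaces $\mathfrak h_j$, at distance more than $R$ from each other and from $\Omega$.

{\bf Step I}. We claim that if $R$ is large and $\zeta_1,\zeta_2\in\partial X$, then any $\xi,\eta\in\partial\Omega\setminus\{\zeta_1,\zeta_2\}$ lie in a connected subset of $\partial\Omega^+\setminus\{\zeta_1,\zeta_2\}$.

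Use a visual metric with parameter $\epsilon$ based at a vertex $o\in\Omega$. By cocompactness, the constants below depend only on $X$. Put $d_j=d(o,\mathfrak h_j)$. If non-empty, $\partial\mathfrak h_j$ lies within $r_j=Ce^{-\epsilon d_j}$ of one of its points $z_j$.

At time $t$, a ray from $o$ to $\partial\mathfrak h_j$ is within $\max(d_j-t,0)+O(1)$ of $\mathfrak h_j$. Since $d(\mathfrak h_i,\mathfrak h_j)>R$, the rays to $z_i$ and $z_j$ diverge before time $\max(d_i,d_j)-R/2+O(1)$. The same argument applies with $\Omega$ in place of $\mathfrak h_i$. Hence
$$d(z_i,z_j)\geq C_R\min(r_i,r_j),\qquad d(z_j,\partial\Omega)\geq C_R\,r_j,$$
where $C_R\to\infty$ as $R\to\infty$. Take $L$ from Theorem \ref{annulus}, put $\theta=1/(32L^2)$ and $s_t=C\theta^t$, and fix $R$ with $C_R\theta^3>8L^2$.

We modify a path from $\xi$ to $\eta$ in stages $t=0,1,2,\dots$. Assign $z_j$ to the stage $t\equiv0\pmod3$ with $\theta^3s_t<r_j\leq s_t$. Assign $\zeta_a$ to a stage $t\equiv a\pmod 3$ with $d(\zeta_a,\{\xi,\eta\})>8L^2s_t$. The points assigned to stage $t$ are more than $8L^2s_t$ away from each other and from $\xi,\eta$.

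At stage $t$, consider these finitely many points $z$ in turn. If the path meets the closed ball of radius $2Ls_t$ about $z$, replace the part between its first and last visits by a path in $\{2s_t\leq d(z,\cdot)\leq4L^2s_t\}$. After stage $t$ the path is at least $2s_t$ away from all these points, and it lies in the $8L^2s_t$-neighborhood of the previous path. Since $\sum_{u>t}8L^2s_u\leq s_t/2$, all later paths stay at least $3s_t/2$ away from them.

A Hausdorff limit of a subsequence of the paths is therefore a continuum containing $\xi,\eta$ and missing $\zeta_1,\zeta_2$ and every $\partial\mathfrak h_j$. A ray that enters $\mathfrak h_j$ stays there, so this continuum lies in $\partial\Omega^+$.

{\bf Step II}. We claim that $B$ is elliptic in every splitting of $K$ over cyclic subgroups.

Otherwise some $b\in B$ is hyperbolic on the Bass--Serre tree. Let $e$ be an edge of its axis. A bounded neighborhood of the stabilizer $K_e$ separates $b^n$ from $b^{-n}$ in the Cayley graph of $K$ for large $n$. The fixed points of $b$ are not in $\partial K_e$, since no non-zero power of $b$ fixes $e$. So $\partial K_e$, which has at most two points, separates them in $\partial K$. This contradicts Step I.

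{\bf Step III}. We deduce that $N_0$ and $N$ are tight.

By Step II, $B$ lies in a one-ended free factor $K_0$ of $K$ and is elliptic in all cyclic splittings of $K_0$. So every Dehn twist of $K_0$ restricts to a conjugation on $B$. By Theorem \ref{finiteness}, the embeddings $K_0\to\Gamma$ have finitely many restrictions to $B$ up to conjugacy. Thus $N_0$ is tight.

Finally, let $x_1,\dots,x_r\in N$. Since non-abelian subgroups have trivial centralizer, the values of an embedding of $N$ on the $x_i$ are determined by its restriction to $\langle B,x_1Bx_1^{-1},\dots,x_rBx_r^{-1}\rangle<N_0$. So $N$ is tight.
\end{proof}

\section{Finite covers of graphs}\label{graphs}

A {\it system of finite groups} on a finite connected graph $\Theta$ assigns a finite group to each vertex and each edge. To each end of an edge it assigns a homomorphism from the vertex group to the edge group. A system pulls back to every cover. A {\it section} is a choice of elements of all these groups that is compatible with the homomorphisms. Sections form a group. We call a finite connected cover {\it clean} if its only section is the trivial one.

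Let $\phi\in H^1(\Theta;\Z)$ be primitive and let $\Theta_\infty$ be the associated infinite cyclic cover. A real cocycle representing $\phi$ integrates to a height function on $\Theta_\infty$, affine on edges, which we translate so that no vertex has integer height. The preimages of the intervals $[n,n+1]$ are called {\it beads}. A {\it chain} is a copy of a union of consecutive beads, attached to the rest of a cover of $\Theta$ only along its two end levels. Inserting more beads in a chain produces another cover.

\begin{lemma}\label{chain}
Suppose $\Theta$ is clean. There are $m,n_0\geq1$, depending on $\phi$, such that:
\begin{enumerate}
\item the $\ell$-fold cyclic cover dual to $\phi$ is clean if $\gcd(\ell,m)=1$;
\item inserting a multiple of $m$ beads in a chain of more than $2n_0$ beads of a clean cover creates no non-trivial section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite group of sections over a bead, and let $\alpha,\beta$ be the restrictions to its two end levels, which we identify. A section over a chain is a sequence in $\Sigma$ with $\beta(s_i)=\alpha(s_{i+1})$. Let $\Sigma'$ be the subgroup of elements that occur in bi-infinite sequences, so that $\alpha(\Sigma')=\beta(\Sigma')=:\Pi$.

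If $\alpha(s)^{-1}\beta(s)=\alpha(s')^{-1}\beta(s')$, then $s's^{-1}$ defines a section over $\Theta$, so $s=s'$. Hence $|\Sigma'|\leq|\Pi|$, and $\alpha,\beta:\Sigma'\to\Pi$ are bijections. In a sequence with terms in $\Sigma'$, each term is thus obtained from the previous one by the automorphism $\alpha^{-1}\beta$, which fixes only the identity. Let $m$ be its order. Then (1) follows.

Since $\Sigma$ is finite, there is $n_0$ such that a term with $n_0$ predecessors and $n_0$ successors lies in $\Sigma'$. So a section is $m$-periodic in the middle of the lengthened chain. Deleting as many middle terms as were inserted gives a section of the original cover, which is trivial. One middle term survives the deletion, so the deleted terms are trivial too.
\end{proof}

\begin{definition}
A family $\mathcal C$ of finite index subgroups of a group $E$ is {\it ample} if $E\in\mathcal C$ and, for every $D\in\mathcal C$ and every homomorphism $\phi:D\to\Z$, we have $\phi^{-1}(\ell\Z)\in\mathcal C$ for all large primes $\ell$.
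\end{definition}

By Lemma \ref{chain}, the clean covers of a clean graph form an ample family. Every ample family of covers of a finite graph has members of arbitrarily large girth. Indeed, if $\phi$ is non-zero on every embedded cycle, then its cyclic covers of large degree have strictly larger girth. We need a relative version of this remark.

\begin{lemma}\label{separate}
Let $\mathcal C$ be an ample family in a free group $\Psi$ with finite basis $V$, and let $n\geq1$. Some $D\in\mathcal C$ has the following property. If $I,I'\subset V$ and $x\notin\langle I\rangle\langle I'\rangle$ has length at most $n$, then $o\langle I\rangle\cap ox\langle I'\rangle=\emptyset$ for every $o\in D\backslash\Psi$.
\end{lemma}

\begin{proof}
Start with a member of $\mathcal C$ whose Schreier graph has girth greater than $n$. Disjointness at $o$ persists at all lifts of $o$ to further covers. So we may treat the finitely many quadruples $(I,I',x,o)$ in a given graph one at a time, pulling back the cohomology classes used. We may assume that $x\neq1$ does not begin with a letter of $I^{\pm1}$ or end with a letter of $I'^{\pm1}$. Let $e$ be the first edge of the embedded path that reads $x$ from $o$.

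We first treat all quadruples with $I'=\emptyset$. A loop made of the path $x$ and a path with labels in $I$ crosses $e$ exactly once. So none of these loops lifts to a non-trivial cyclic cover dual to $e$, and such a cover has the required disjointness at every lift of $o$.

In the resulting graph, consider a general quadruple. We now know that $o\notin ox\langle I'\rangle$, so no path from $ox$ with labels in $I'$ uses $e$. A loop made of $x$, a path with labels in $I'$ and a path with labels in $I$ again crosses $e$ exactly once, and we conclude in the same way.
\end{proof}

\begin{proposition}\label{graphtheorem}
Let $\Theta$ be a clean graph with all valences at least $3$, and let $\Theta^G\to\Theta$ be a connected regular cover with finite deck group $G$. There are clean covers $\Theta'\to\Theta$ of arbitrarily large girth such that the pull-back $\Theta'^G$ is connected and $\Aut(\Theta'^G)=G$.
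\end{proposition}

\begin{proof}
All primes below are odd, larger than $|G|$, and so large that the cyclic covers taken are clean.

{\bf Step I}. We may assume that $\Theta$ is $3$-edge-connected, has large girth, and has $b_1(\Theta)>|G|+1$.

Take an $\ell$-fold cyclic cover dual to a class that is non-zero modulo the prime $\ell$ on every embedded cycle. Repeating this increases girth and rank, so it remains to see that such a cover is $3$-edge-connected. Suppose its edge connectivity is $c\leq2$, and let $S$ be a smallest vertex set with $c$ boundary edges. By submodularity of the boundary size, two such sets are equal or disjoint. The deck group acts freely on edges, so it cannot preserve $S$. Hence the subgraph spanned by $S$ embeds in $\Theta$. It has at least $(3|S|-2)/2>|S|-1$ edges, so it contains a cycle, contrary to the choice of the class.

{\bf Step II}. We label the edges by a harmonic cocycle.

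A real cocycle is {\it harmonic} if its values on the outgoing edges at each vertex sum to zero. Each real cohomology class of a finite graph has a unique harmonic representative. Fix an edge $b$. The harmonic cocycles vanishing on $b$ form a rational hyperplane of $H^1(\Theta;\mathbb R)$. Every other edge lies on an embedded cycle missing $b$. So, outside finitely many proper subspaces of this hyperplane, $\omega$ satisfies:
\begin{itemize}
\item[$(*)$] $\omega$ vanishes only on $b$, and takes distinct values on the outgoing edges at each vertex.
\end{itemize}
Choose such an $\omega$ whose class $\phi$ is integral, primitive, and does not factor through $G$ modulo any prime. The last requirement is a congruence condition at the primes dividing $|G|$, and can be met because $b_1(\Theta)-1>|G|$. It says that $\ker\phi$ maps onto $G$.

Define heights and beads using $\omega$. Each bead contains one lift of $b$; fix such a lift $\tilde b$. It does not separate $\Theta_\infty$, because the preimage of $\Theta\setminus b$ has finitely many components, so another lift joins the same components as $\tilde b$. Choose a finite connected subgraph $J\subset\Theta_\infty$ containing the bead of $\tilde b$ and an embedded cycle through $\tilde b$, with $\pi_1J\to G$ onto. Suppose $J$ lies within $c$ beads of $\tilde b$, and let $J'$ be a finite connected subgraph containing all these beads.

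{\bf Step III}. We construct $\Theta'$.

Take three cyclic covers in succession, of large prime degrees $\ell,p,q$. The first is dual to $\phi$, the second to one lift of $b$, and the third to $\phi/\ell$. The result is clean and consists of $p$ {\it sheets}. Each sheet is a cyclic cover of $\Theta$ dual to $\phi$, with $q$ widely spaced lifts of $b$ marked, and each marked edge is reattached so that it runs from sheet $i$ to sheet $i+1$.

For each of the $q$ marked positions, call the union over all sheets of the beads within distance $c$ of it a {\it hub}. The rest consists of $pq$ chains, which are long if $\ell$ is large. Insert $tm\lambda_e$ beads in the chain $e$, where $m$ comes from Lemma \ref{chain} and the positive integers $\lambda_e,t$ will be chosen below. The resulting cover $\Theta'$ has no non-trivial section.

Collapse each hub to a point, and map each chain to an interval by height. This gives a map $\kappa:\Theta'^G\to\Theta'\to\Delta$, where the metric graph $\Delta$ has $q$ cyclically ordered vertices and $p$ edges between consecutive ones.

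A bead of a chain lies in a copy of $J$, whose preimage in $\Theta'^G$ is connected. A hub lies in a connected $p$-fold cover of $J'$, whose preimage is connected because $p\nmid|G|$. So $\Theta'^G$ is connected, and $\kappa$ is a quasi-isometry with constants independent of $t$ and the $\lambda_e$.

{\bf Step IV}. We determine the automorphisms of $\Theta'^G$.

Rescale by $1/t$ and let $t\to\infty$. Any sequence of automorphisms subconverges, through $\kappa$, to a bi-Lipschitz homeomorphism of $\Delta$ with edge lengths $m\lambda_e$. Its constant does not depend on the $\lambda_e$. Choose the $\lambda_e$ so that any two differ by a factor larger than this constant. Then the limit preserves every edge, and since $q\geq3$ it fixes every vertex. So for large $t$, every automorphism $\gamma$ moves points by $o(t)$, and $\kappa\gamma$ is homotopic to $\kappa$.

Let $\omega_i$ equal $\omega$ on sheet $i$ and zero elsewhere. It is harmonic because $\omega(b)=0$. On each hub or chain, it has a primitive that is a translate of the height on sheet $i$ and is constant on the other sheets. So its class is pulled back from $\Delta$. It follows that $\gamma$ preserves the lift of each $\omega_i$ to $\Theta'^G$.

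Thus $\gamma$ preserves the preimage of each sheet. Since it does not move far, it permutes the $|G|$ lifts of any given marked edge, preserving their orientations. After composing with an element of $G$, it fixes a vertex. It preserves the lift of $\omega=\sum\omega_i$, so it is the identity by $(*)$ and connectedness.
\end{proof}

\section{The case of one free quotient}\label{onestep}

Let $\Lambda<\Gamma$ have finite index, and let $N\lhd\Lambda$ be tight with $E=\Lambda/N$ free and non-abelian. Give $\Aut(N)$ the topology of pointwise convergence and $\Out(N)$ the quotient topology. We regard $E$ as a subgroup of $\Out(N)$.

\begin{lemma}\label{compact}
\begin{enumerate}
\item $\Out(N)$ acts on a locally finite tree $T$ with all valences at least $3$. The kernel $W$ is profinite, and $E$ acts freely and cocompactly.
\item $W$ has an open normal subgroup $W_0$ with $\bigcap_{e\in E}eW_0e^{-1}=1$.
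\item If $N<H<\Lambda$ and the graph $T/(H/N)$ has large enough girth, then every automorphism of $H$ preserves $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0<N$ be finitely generated and non-abelian, with normal closure $N$ in $\Lambda$. Let $B$ be generated by $B_0$ and the $sB_0s^{-1}$, where $s$ runs over a finite generating set of $\Lambda$. Let $U<\Aut(N)$ be the pointwise stabilizer of $B$, an open subgroup.

(1) Two conjugate embeddings of $\langle B,x\rangle$ that agree on $B$ are equal. So tightness shows that $U$ has finite orbits on $N$, and $U$ is profinite. Tightness also shows that $\Lambda\backslash\Aut(N)/U$ is finite, and $\Lambda\cap U=1$. Hence $\Out(N)$ is totally disconnected and locally compact, with cocompact lattice $E$. Apply Theorem \ref{tree}, pass to the minimal subtree, and erase vertices of valence $2$.

(2) Suppose the class of $\sigma\in\Aut(N)$ lies in all $E$-conjugates of the image $\overline U$ of $U$. For each $\lambda\in\Lambda$, $\sigma$ agrees on $\lambda B\lambda^{-1}$ with conjugation by some $n_\lambda\in N$. The conjugates of $B$ by $\lambda$ and $\lambda s$ share a non-abelian subgroup, so $n_\lambda=n_{\lambda s}$. Hence $\sigma$ is inner. Take $W_0$ inside $W\cap\overline U$.

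(3) Up to conjugation in $\Lambda$, the embeddings $N\to\Lambda$ send $B$ to finitely many subgroups. When the girth is large, those with non-trivial image in $E$ have no conjugate in $H$. So any $\sigma\in\Aut(H)$ sends each $\lambda B\lambda^{-1}$ into $N$. The same holds for $\sigma^{-1}$.
\end{proof}

The group $W$ consists of the automorphisms that the free quotient does not detect. We do not know that it is finite, and this is the reason for the systems of groups in Section \ref{graphs}.

\begin{proposition}\label{step}
Let $F\lhd E$ have finite index. Let $W'<W$ be a closed subgroup, normalized by $E$, in which no non-trivial element centralizes $F$. Then there are a neighborhood $\mathcal U$ of $W'$ in $W$ and an ample family $\mathcal C$ in $E$ with the following property. Each $D\in\mathcal C$ contains a finite index subgroup $E'$ with $E'F=E$, such that the preimages $\Lambda'$ and $H'$ of $E'$ and $E'\cap F$ in $\Lambda$ satisfy:
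\begin{enumerate}
\item every automorphism of $H'$, after composition with a conjugation by an element of $\Lambda'$, preserves $N$ and induces an element $w\in W$;
\item such an automorphism is inner if all $E$-conjugates of $w$ lie in $\mathcal U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a vertex $o\in T$ and a large integer $r$. For each vertex $v$ put
$$W_v=\bigcap\{eW_0e^{-1}:e\in E,\ d(eo,v)\leq r\}.$$
Assign the group $W'W_v/W_v$ to $v$, and the group $W/W_vW_{v'}$ to the edge $vv'$. This is an $E$-equivariant system of finite groups on $T$.

We claim that for large $r$ it has no non-trivial $F$-invariant section. A section determines, for each $e\in E$, an element $x_e\in W/eW_0e^{-1}$, namely the common image of its values on the $r$-ball about $eo$. The family $(x_e)$ determines the section, and the $F$-invariant families form a finite set independent of $r$. If a family occurs for arbitrarily large $r$, then by compactness it is induced by an element of $W'$. This element is unique by Lemma \ref{compact}(2), so it centralizes $F$ and is trivial. This proves the claim. Fix such an $r$.

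The system descends to $T/F$. Taking products over the fibers of $T/F\to T/E$ gives a system on $T/E$. When $DF=E$, its sections over $T/D$ are the $(D\cap F)$-invariant sections over $T$. In particular $T/E$ is clean. Let $\mathcal C$ consist of the $D$ with $T/D$ clean and $[E:D]$ coprime to $[E:F]$. Let $\mathcal U$ be the intersection of the groups $W'W_v$, over representatives $v$ of the $E$-orbits.

Given $D\in\mathcal C$, apply Proposition \ref{graphtheorem} to $T/(D\cap F)\to T/D$. We get a clean cover $T/E'$ of large girth such that $E'F=E$ and $\Aut(T/F')=E'/F'$, where $F'=E'\cap F$.

An automorphism of $H'$ preserves $N$ by Lemma \ref{compact}(3). Its class in $\Out(N)$ normalizes $F'$, so it acts on $T/F'$, and hence acts on $T$ as an element of $E'$. This gives (1). Moreover $[w,F']\subset W\cap F'=1$. If all $E$-conjugates of $w$ lie in $\mathcal U$, then $(wW_v)_v$ is an $F'$-invariant section. It is trivial, so $w=1$, which gives (2).
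\end{proof}

\section{The case of rigid groups}\label{rigidcase}

This section proves Theorem \ref{main}. Finite index subgroups of rigid groups are rigid, so the implication (1)$\Rightarrow$(3) amounts to the following statement.

\begin{proposition}\label{rigidtheorem}
Let $\Gamma$ be a rigid cubulated hyperbolic group and $G$ a finite group. There are finite index subgroups $H\lhd\Lambda$ of $\Gamma$ with $\Lambda/H\cong G$ and $\Aut(H)=\Lambda$.
\end{proposition}

\begin{proof}
By Theorem \ref{special} we may assume that $\Gamma$ is torsion-free.

{\bf Step I}. We claim that a finite index subgroup $\Lambda_0$ acts freely on a CAT(0) cube complex $X$ with compact special quotient, in the following way. The walls are invariantly colored by $1,\dots,k$, the walls of color $j$ are disjoint with dual tree $T_j$, and:
\begin{itemize}
\item[(a)] if $H<\Lambda_0$ has finite index, a normal subgroup of $H$ that contains the $H$-stabilizers of all vertices of some $T_j$ is tight;
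\item[(b)] every non-trivial normal subgroup of such an $H$ contains, for each wall, an element that skewers it;
\item[(c)] each graph $T_j/\Lambda_0$ has rank at least $2$, and some $g\in\Lambda_0$ is elliptic on $T_1,\dots,T_{k-1}$ and has non-trivial image in $\pi_1(T_k/\Lambda_0)$;
\item[(d)] an automorphism of $X$ that preserves every $\Lambda_0$-orbit of half-spaces belongs to $\Lambda_0$.
\end{itemize}

Start with any cubulation $X_0$, and take $R$ from Proposition \ref{tighttheorem}. Wall stabilizers are quasiconvex, hence separable. So there is a finite index subgroup $\Gamma'$, inverting no wall, such that distinct walls in one $\Gamma'$-orbit are more than $R$ apart. Each orbit has a dual tree. Choose a minimal collection $T_1,\dots,T_k$ of these trees such that every non-trivial element of $\Gamma'$ is hyperbolic on at least one of them.

Let $X$ be the cube complex dual to the corresponding walls. It is an equivariant quotient of $X_0$ \cite[Section 2.3]{CS}, so $\Gamma'$ acts cocompactly. A vertex stabilizer is elliptic on every $T_j$, so the action is free. Property (a) is Proposition \ref{tighttheorem}.

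By minimality each $T_j$ has a hyperbolic element, so every wall is skewered. An element skewers a wall exactly when its two fixed points lie on opposite sides and outside the limit set of the wall. This is an open condition on the pair of fixed points, so (b) holds.

Minimality also gives $g\neq1$ that is elliptic on $T_1,\dots,T_{k-1}$, hence hyperbolic on $T_k$. The tree $T_j$ has no leaves, and it is not a line because $\Gamma$ is non-elementary and its edge stabilizers are quasiconvex. By separability, any finitely many pairs of distinct edges are inequivalent under some finite index normal subgroup of $\Gamma'$. So we can arrange that each quotient graph has no leaves and has a vertex of valence at least $3$, and that the axis of $g$ immerses in the quotient of $T_k$. Then (c) holds for this subgroup and all its finite index subgroups, with $g$ replaced by a power. Choose one of them, $\Lambda_*$, with $X/\Lambda_*$ special.

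It remains to arrange (d). For a finite index subgroup $H<\Lambda_*$, let $H^+$ be the group of automorphisms of $X$ that preserve every $H$-orbit of half-spaces. By specialness, the outgoing edges at a vertex lie in distinct oriented hyperplanes of $X/\Lambda_*$. So $\Lambda_*^+$ acts freely, and is a torsion-free finite extension of $\Lambda_*$.

A wall and its image under a high power of a skewering element have disjoint limit sets. Their stabilizers $C,C'$ in $\Lambda_*^+$ thus satisfy $C\cap C'=1$. Put $C_0=C\cap\Lambda_*$, and let $c_1,\dots,c_t$ represent the non-trivial cosets in $C/C_0$. Then $c_i\notin C'C_0$. By Theorem \ref{special}(2), some finite index subgroup $H\lhd\Lambda_*^+$ contained in $\Lambda_*$ has $c_i\notin HC'C_0$ for all $i$. It follows that
$$H^+\subset HC\cap HC'\subset HC_0\subset\Lambda_*.$$
The group $\Lambda_0=H^+$ has the same orbits of half-spaces as $H$, so it satisfies (d).

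{\bf Step II}. We set up an induction on the colors.

For a right-angled Artin group $A$ with colored generators, no two of the same color commuting, write $A[j]$ for the free retract generated by color $j$. Let $\rho_1:\Lambda_0\to A_1$ be the embedding recalled in Section \ref{preliminary}. Its composition $f_j:\Lambda_0\to A_1[j]$ with the retraction factors through an embedding of $\pi_1(T_j/\Lambda_0)$. Write $f=f_k$.

Let $M_0$ be the preimage in $\Lambda_0$ of the normal closure of $A_1[k]$. Modulo this normal closure, the powers of $\rho_1(g)$ have bounded length. Right-angled Artin groups are torsion-free, so $g\in M_0$. Thus $f(M_0)$ is a non-trivial normal subgroup of the non-abelian free group $f(\Lambda_0)$, and contains a free subgroup of rank $|G|$. By M. Hall's theorem, this subgroup is a free factor of a finite index subgroup $Q<f(\Lambda_0)$. So there is $P\lhd Q$ with $Q/P\cong G$ such that $f(M_0)\cap Q$ maps onto $Q/P$. Put
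$$\Lambda_1=f^{-1}(Q),\qquad H_1=f^{-1}(P),\qquad M=M_0\cap\Lambda_1 .$$

For $i=1,\dots,k$ we will find a finite index subgroup $\Lambda_i<\Lambda_1$ containing $M$, a finitely generated right-angled Artin group $A_i$ colored by $i,\dots,k$, and a homomorphism $\rho_i:\Lambda_i\to A_i$. With $H_i=\Lambda_i\cap H_1$, we then have $\Lambda_i=H_iM$ and $\Lambda_i/H_i\cong G$. We require, for $j\geq i$:
\begin{itemize}
\item[(i)] $\rho_i$ sends each vertex stabilizer of $T_j$ into a conjugate of the subgroup generated by the colors other than $j$;
\item[(ii)] $f_j|_{\Lambda_i}$ is the composition of $\rho_i$, the retraction $A_i\to A_i[j]$, and a given homomorphism $A_i[j]\to A_1[j]$;
\item[(iii)] $\rho_i(M)$ lies in the normal closure of $A_i[k]$.
\end{itemize}
Write $\chi:A_i\to A_1[k]$ for the map given by (ii), so that $\chi\rho_i=f$. Let $M_i$ be the preimage in $H_i$ of the normal closure of $A_i[k]$. It contains $M_1=M\cap H_1$, so $f(M_i)$ is non-abelian.

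Let $\sigma$ be an automorphism of a group between $M_i$ and $H_i$. We call $\sigma$ {\it invisible on} a finite set $S\subset M_i$ if there is $c\in A_i$ with
\begin{equation}\label{invisible}
\chi(c)\in P\quad\text{and}\quad\rho_i(\sigma(s))=c\rho_i(s)c^{-1}\ \text{ for all }s\in S.
\end{equation}
We call it {\it invisible} if this holds for every finite $S$. The last requirement is:
\begin{itemize}
\item[(iv)] every invisible automorphism of $H_i$ is inner.
\end{itemize}

{\bf Step III}. We verify (iv) for $i=1$; the other requirements are clear.

Let $\sigma$ be invisible. Since $A_1$ is linear, $\rho_1(M_1)$ has the same centralizer as one of its finite subsets. So a single $c$ satisfies \eqref{invisible} on all of $M_1$.

View $X$ as a convex subcomplex of the universal cover of the Salvetti complex. By (b), the walls that cross $X$ are exactly those skewered by $M_1$, and also exactly those skewered by $\sigma(M_1)$. Hence $X$ and $cX$ are crossed by the same walls. The nearest point projection $cX\to X$ is therefore an isomorphism that sends each oriented edge to a parallel one.

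Composing it with $c$ gives an automorphism $\lambda$ of $X$ that preserves the labels of oriented edges and satisfies $\lambda s\lambda^{-1}=\sigma(s)$ for $s\in M_1$. By (d), $\lambda\in\Lambda_0$. Since $f(M_1)$ is non-abelian, $f(\lambda)=\chi(c)\in P$, so $\lambda\in H_1$. Thus $\sigma$ agrees with an inner automorphism on the normal subgroup $M_1$, and hence on $H_1$.

{\bf Step IV}. We pass from $i$ to $i+1$, for $i<k$.

Put $\Psi=A_i[i]$. For a generator $u$ of another color, let $\Psi_u$ be generated by the generators of $\Psi$ that commute with $u$. Comparing presentations gives $A_i=A_\infty\rtimes\Psi$. Here $A_\infty$ is the right-angled Artin group on the pairs $(u,x\Psi_u)$ with $x\in\Psi$, which represent $xux^{-1}$. Two pairs are adjacent when their first entries are adjacent and their cosets meet.

For $D<\Psi$ of finite index, let $A_D$ be the right-angled Artin group on the quotient of this graph by $D$. It is colored by $i+1,\dots,k$, and there is a natural homomorphism $A_\infty\rtimes D\to A_D$ killing $D$.

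Let $N$ and $E$ be the kernel and image of $H_i\to\Psi$. By (a), (i) and (ii), $N$ is tight and $E$ is non-abelian. Also $M_i<N$. Take $W<\Out(N)$ from Lemma \ref{compact}. Let $W_S\subset W$ be the open and closed set of classes invisible on $S$, and put $W'=\bigcap_SW_S$.

Invisible automorphisms send $M_i$ into itself, so they are closed under composition. They include the conjugations by $H_i$. A closed submonoid of a compact group is a subgroup, so $W'$ is a closed subgroup normalized by $E$. An element of $W'$ that centralizes $E$ extends to an invisible automorphism of $H_i$, so by (iv) it lies in $E\cap W=1$. Thus Proposition \ref{step} applies, with $\Lambda=H_i$ and $F=E$, and provides $\mathcal U$ and $\mathcal C$.

By compactness, choose $S$ with $W_S\subset\mathcal U$ and $\langle f(S)\rangle$ non-abelian. Again by compactness, there is a finite set $\mathcal J$ of maps $S\to N$ such that every automorphism with class in $W$ restricts on $S$ to an $N$-conjugate of a member of $\mathcal J$. Choose a finite set $V_0$ of generators of $A_\infty$ such that $\langle V_0\rangle$ contains $\rho_i(S)$ and $\rho_i(\iota(S))$ for all $\iota\in\mathcal J$.

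The finite index subgroups $D<\Psi$ with $D\cap E\in\mathcal C$ form an ample family. By Lemma \ref{separate} we can choose one such that, for every $\psi\in\Psi$, the subgraph spanned by $\psi V_0$ embeds as a full subgraph of the defining graph of $A_D$. Then $\langle\psi V_0\rangle$ embeds as a retract of $A_D$.

Take $E'<D\cap E$ from Proposition \ref{step}, and let $\Lambda_{i+1}$ be its preimage in $\Lambda_i$. Let $A_{i+1}=A_D$, and let $\rho_{i+1}$ be $\rho_i$ followed by $A_\infty\rtimes D\to A_D$. Then $M<\Lambda_{i+1}$ and $M_i<M_{i+1}$. Property (iii) is inherited, and so is (ii), using the maps $(u,x\Psi_u)\mapsto u$. Property (i) is inherited because, for $j>i$, the conjugating element can be taken in $A_\infty$.

To prove (iv), let $\sigma\in\Aut(H_{i+1})$ be invisible. After composing with an inner automorphism, it induces some $w\in W$. By Proposition \ref{step}(2), it suffices to show for each $h\in H_i$ that the automorphism $\sigma^h(y)=h^{-1}\sigma(hyh^{-1})h$ of $N$ is invisible on $S$.

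Write $\sigma^h|_S=n\iota n^{-1}$ with $n\in N$ and $\iota\in\mathcal J$, so that
$$\sigma(hsh^{-1})=(hn)\,\iota(s)\,(hn)^{-1}\qquad(s\in S).$$
Write $\rho_i(h)=a\psi$ and $\rho_i(hn)=a'\psi$, with $a,a'\in A_\infty$ and $\psi\in\Psi$. Then $\chi(a),\chi(a')\in P$. Since $\sigma$ is invisible on $hSh^{-1}\subset M_{i+1}$, the two tuples
$$\big(\psi\rho_i(s)\psi^{-1}\big)_{s\in S}\quad\text{and}\quad\big(\psi\rho_i(\iota(s))\psi^{-1}\big)_{s\in S}$$
in $\langle\psi V_0\rangle$ become conjugate in $A_D$ by some $c$ with $\chi(c)\in P$. Applying the retraction, they are conjugate by some $c'\in\langle\psi V_0\rangle$. Both $\chi(c)$ and $\chi(c')$ conjugate $f(s)$ to $f(\iota(s))$ for all $s\in S$, so they are equal. Hence $\rho_i(n)\psi^{-1}c'\psi$ satisfies \eqref{invisible} for $\sigma^h$, as required.

{\bf Step V}. We use the last color to realize $G$.

The group $A_k$ is free. Let $N$ and $E$ be the kernel and image of $\rho_k:\Lambda_k\to A_k$. As before, $N$ is tight and $E$ is non-abelian. By (ii), $N<H_k$, so $F=H_k/N$ satisfies $E/F\cong G$.

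An element of $W$ that centralizes $F$ extends to an automorphism $\sigma$ of $H_k$ with $\rho_k\sigma=\rho_k$. This is invisible, hence inner, so the element is trivial. Proposition \ref{step} now applies with $W'=\mathcal U=W$. It gives $H'\lhd\Lambda'$ with $\Lambda'/H'\cong G$, such that every automorphism of $H'$ is conjugation by an element of $\Lambda'$. This element is unique because $H'$ has trivial centralizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since (3) clearly implies (2), it remains to show that (2) fails when $\Gamma$ is not rigid. In that case a torsion-free finite index subgroup acts minimally and non-trivially on a tree with cyclic edge stabilizers. As in Step I above, separability gives a finite index subgroup whose quotient graph contains a cycle. Every finite index subgroup $H$ of it is then an HNN extension $B*_C$ with $C$ cyclic.

If $B$ is not cyclic, twisting by a non-trivial element of $B$ that centralizes $C$ gives a non-trivial automorphism fixing $B$ pointwise, and this cannot be inner. If $B$ is cyclic, hyperbolicity forces $H$ to be free of rank $1$ or $2$. In all cases $\Out(H)\neq1$.
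\end{proof}

\section{On manifolds}\label{manifolds}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $n=\dim M$. Suppose that the torsion-free group $\pi_1M$ splits over a cyclic subgroup. The vertex groups have infinite index, so their $n$-th homology with $\Z/2$ coefficients vanishes. Since $n\geq3$, the Mayer--Vietoris sequence gives $H_n(M;\Z/2)=0$, which is false. So $\pi_1M$ is rigid.

Let $\widetilde M$ be the cover corresponding to $H$ in Theorem \ref{main}(3). The normalizer of $H$ is $\Lambda$, so the deck group is $\Lambda/H=\Out(H)$. Every self-homotopy equivalence of $\widetilde M$ is thus homotopic to a deck transformation, and deck transformations preserve an orientation lifted from $M$. By Borel's theorem (see \cite{CR}), a finite group acting effectively on an aspherical manifold with centerless fundamental group injects into the outer automorphism group. This gives the last assertion.
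\end{proof}

In Theorem \ref{main3} the fundamental group need not be rigid. We call the maximal rigid hyperbolic subgroups of a torsion-free hyperbolic group its {\it pieces}.

\begin{lemma}\label{pieces}
Let $\Gamma$ be a torsion-free hyperbolic group. Each rigid hyperbolic subgroup lies in a unique piece, and the pieces are quasiconvex and self-normalizing. For $n\geq3$, inclusion induces an isomorphism
$$\bigoplus_KH_n(K;\Q)\cong H_n(\Gamma;\Q),$$
where $K$ runs over representatives of the conjugacy classes of pieces.
\end{lemma}

\begin{proof}
By Louder and Touikan \cite{LT}, the process of repeatedly passing to the vertex groups of Grushko and cyclic JSJ decompositions terminates. The terminal groups are quasiconvex, and are free groups, surface groups or rigid groups. A rigid subgroup fixes exactly one vertex of any tree on which it acts with cyclic edge stabilizers, and its normalizer fixes the same vertex. Applying this at each level shows that the rigid terminal groups represent each conjugacy class of pieces once, and gives the first assertions. The isomorphism follows from the Mayer--Vietoris sequences.
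\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $\Gamma=\pi_1M$ is torsion-free. Let $n=\dim M$. By Gromov's mapping theorem \cite{Gro}, the simplicial volume is the $\ell^1$-seminorm of the image $\alpha\in H_n(\Gamma;\Q)$ of $[M]$. So $\alpha\neq0$. By Lemma \ref{pieces}, $\alpha$ has a component $\alpha_K\in H_n(K;\Q)$ for each piece $K$, compatibly with conjugation. Fix $K$ with $\alpha_K\neq0$.

{\bf Step I}. We construct the cover.

By Theorems \ref{special}(2) and \ref{main}, $K$ has a finite index subgroup $K'$ with $\Out(K')=1$. By Theorem \ref{finiteness}, the quasiconvex subgroups of $\Gamma$ that are isomorphic but not conjugate to $K'$ form finitely many conjugacy classes, and none of them is conjugate into $K'$. By Theorem \ref{special}, there is a finite index subgroup $H$ that contains none of them and satisfies $H\cap K=K'$. Let $\widetilde M$ be the corresponding cover.

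{\bf Step II}. We show that no automorphism $\sigma$ of $H$ negates the image $\alpha_H$ of $[\widetilde M]$.

The pieces of $H$ are the intersections of $H$ with the pieces of $\Gamma$. The class $\alpha_H$ is the transfer of $\alpha$. By the double coset formula, its components are the transfers of the components of $\alpha$. In particular its component $\beta\in H_n(K';\Q)$ is non-zero.

The piece $\sigma(K')$ is quasiconvex and isomorphic to $K'$, so it equals $\gamma K'\gamma^{-1}$ for some $\gamma\in\Gamma$. Since $\Out(K')=1$, we can choose $\gamma$ so that $\sigma$ agrees on $K'$ with conjugation by $\gamma$. The component of $\sigma_*\alpha_H$ on this piece is $\gamma_*\beta$. The component of $\alpha_H$ is the transfer of $\gamma_*\alpha_K$, which is also $\gamma_*\beta$. Hence $\sigma_*\alpha_H\neq-\alpha_H$, and $\widetilde M$ has no orientation reversing self-homotopy equivalence.
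\end{proof}

\end{document}
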